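\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Classification of scale-factor and $O(d,d)$ dualities\\ in $F(R)$ theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $f(R)$ theories in $D=d+1\ge4$ dimensions possess the dualities of string cosmology. All point transformations are allowed, and the lapse may transform. A flat FLRW model has a local scale-factor duality if and only if it has a Noether symmetry. The duality is global exactly for $f\propto|R|^n$ with $n\neq 1/2,\ D/2,\ (3D-2)/(2D)$. We then add a Kalb--Ramond field $H=\dd B$ and consider analytic Lagrangians $F(R,H^2)$. A symmetry mixing the metric with $B$ exists for exactly two of them, up to constants. Both are $O(d,d)$ invariant, both reduce to $|R|^{(1\pm\sqrt d)/2}$ at $H=0$, and both are conformally equivalent to the string effective action with a cosmological term. In particular, a minimally coupled theory $f(R)-H^2/12$ has $O(d,d)$ duality if and only if $D=26$ and $f\propto R^3$.
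\end{abstract}

\noindent\textbf{Keywords:} modified gravity, string cosmology, scale-factor duality, Noether symmetries.

\section{Introduction}

The oldest field-theoretic duality is that of electromagnetism. The source-free Maxwell equations
\begin{equation}
\dd\mathcal F=0,\qquad \dd\star\mathcal F=0
\end{equation}
are preserved by rotations of $\mathcal F$ into $\star\mathcal F$. A generic nonlinear correction destroys this property. Duality is therefore a selection rule, and the nonlinear Lagrangians that obey it can be characterized \cite{GZ,GR}.

Capozziello, Gionti and Vernieri \cite{CGV} and Gionti \cite{Gionti} proposed to use string dualities in the same way, as a selection rule for nonlinear gravitational Lagrangians $f(R)$. Ref.~\cite{Gionti} ends with two questions. Which $f(R)$ theories are duality invariant? How is $O(d,d)$ related to Noether symmetries?

We answer both questions for point transformations of spatially flat cosmologies. Sections \ref{s2} and \ref{s3} recall the string dualities and earlier work. Section \ref{s4} classifies scale-factor dualities (Theorems \ref{t1} and \ref{t2}). Section \ref{s5} contains the main result, the classification of $O(d,d)$ invariant theories (Theorem \ref{t3}). Throughout, $D=d+1$ with $d\ge3$, and the signature is $(-,+,\dots,+)$.

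\section{Duality in bosonic string theory}\label{s2}

At lowest order, the metric $G$, the two-form $B$ and the dilaton $\phi$ of the closed string are governed by
\begin{equation}\label{string}
S=\int \dd^Dx\sqrt{-G}\,e^{-2\phi}\left(R_G+4(\nabla\phi)^2-\tfrac1{12}H^2-\Lambda\right),\qquad H=\dd B .
\end{equation}
On backgrounds with an isometry, Buscher's transformation maps solutions to solutions \cite{Buscher}. With $r$ commuting spacelike isometries it extends to a group $O(r,r)$ \cite{MS}.

Suppose that the fields depend only on time. Let $N_s$ be the lapse, let $G$ and $B$ now denote the spatial $d\times d$ blocks, and put
\begin{equation}
\bar\phi=2\phi-\tfrac12\ln\det G,\qquad
M=\begin{pmatrix}G^{-1}&-G^{-1}B\\ BG^{-1}&G-BG^{-1}B\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Meissner and Veneziano \cite{MV} showed that (\ref{string}) reduces to
\begin{equation}\label{MV}
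L=\frac{e^{-\bar\phi}}{N_s}\left[-\dot{\bar\phi}^{\,2}-\tfrac18\tr(\dot M\eta\dot M\eta)\right]-\Lambda N_se^{-\bar\phi}.
\end{equation}
This Lagrangian is invariant under $M\to OMO^T$ with $O\in O(d,d)$, at fixed $\bar\phi$ and $N_s$.

The subgroup $GL(d)$ and the constant shifts of $B$ have a geometric origin. The remaining transformations mix the metric with the two-form: the new $B$ depends on the old $G$. This is the feature that we shall look for.

\section{Gasperini--Veneziano duality}\label{s3}

For $B=0$ and $G_{ij}=a^2\delta_{ij}$, the element $O=\eta$ acts as
\begin{equation}\label{GV}
a\to1/a,\qquad \phi\to\phi-d\ln a .
\end{equation}
This is the scale-factor duality underlying pre-big-bang cosmology \cite{Ven,GV}. It is an involution, and it does not commute with the dilations $a\to\mathrm{const}\cdot a$ at fixed $\phi$.

Lidsey \cite{Lidsey} extended (\ref{GV}) to Brans--Dicke theory with a cosmological term. Anisotropic versions are given in \cite{CLT}.

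For $f(R)$ gravity, Refs.~\cite{CGV,Gionti} exhibit the invariance $a\to1/a$ in a reduced Lagrangian, obtained by inserting a first integral and shifting the dilaton. Inserting a first integral generally changes the variational problem, so this does not decide which $f(R)$ theories are invariant.

Paliathanasis and Capozziello \cite{PC} construct reflection symmetries from Noether symmetries. Gionti and Paliathanasis \cite{GP} map the dilaton action without $B$ to a power-law $f(R)$. (Their exponent differs from ours because their dilaton kinetic term has the opposite sign.) Working at lapse $N=1$, they conclude that power-law $f(R)$ gravity has no duality. We shall see that this changes when the lapse may transform, as it does in the study of continuous symmetries in \cite{DCT}.

In other work, a prescribed T-duality rule is imposed to constrain actions with an independent dilaton \cite{Rador,RG}. Here the transformation is an unknown, as is the Lagrangian.

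\section{Duality in cosmology of modified gravity}\label{s4}

\subsection{The point-like Lagrangian and its symmetries}

Let $\cH=H_{\lambda\mu\nu}H^{\lambda\mu\nu}/12$ and consider
\begin{equation}\label{F}
S=\int\dd^Dx\sqrt{-g}\,F(R,\cH),\qquad f(R):=F(R,0).
\end{equation}
We assume that $F$ is real-analytic for $R$ in an open interval and $\cH$ near $0$, and that on this interval
\begin{equation}\label{hyp}
f'>0,\qquad f''\ne0,\qquad Rf'-f\ne0,\qquad F_\cH(R,0)<0 .
\end{equation}
The first and last conditions give the usual signs to the kinetic terms of the graviton and of $B$. Given the second, the third removes at most two values of $R$.

The standard Legendre transformation \cite{Wands}, with $\Phi=F_R$ and $P=\Phi R-F$, gives the equivalent action
\begin{equation}\label{P}
S=\int\dd^Dx\sqrt{-g}\,\big[\Phi R-P(\Phi,\cH)\big],\qquad
P=U(\Phi)+h(\Phi)\cH+\sum_{j\ge2}h_j(\Phi)\cH^j .
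\end{equation}
Here $\Phi$ ranges over an interval $I\subset(0,\infty)$, $U=Rf'-f\neq0$, and $h=-F_\cH(R,0)>0$. A power law $f=f_0|R|^n$, with $n\ne0,1$, corresponds to $U=U_0\Phi^{n/(n-1)}$.

Take $\dd s^2=-N^2\dd t^2+g_{ij}(t)\dd x^i\dd x^j$ and a spatial two-form $B_{ij}(t)$. Write $g_{ij}=a^2\gamma_{ij}$ with $\det\gamma=1$, and define
\begin{equation}
u=\ln a,\qquad v=\ln a+\frac{2\ln\Phi}{d-1},\qquad
\langle b,c\rangle=-\tr(\gamma^{-1}b\,\gamma^{-1}c),
\end{equation}
where $b,c$ are antisymmetric matrices. The product $\langle\,,\rangle$ is positive definite, and $\cH=-\langle\dot B,\dot B\rangle/(4N^2a^4)$.

With $K_{ij}=\dot g_{ij}/(2N)$ and $K=g^{ij}K_{ij}$, the term $\sqrt{-g}\,\Phi R$ equals $Na^d\Phi(K_{ij}K^{ij}-K^2)-2a^dK\dot\Phi$ up to a total derivative. Hence, with $q=(u,v,\gamma,B)$,
\begin{equation}\label{L}
L=\frac{a^d\Phi}{4N}\,\cG(\dot q,\dot q)-Na^dU-Na^d\sum_{j\ge2}h_j\cH^j ,
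\end{equation}
where
\begin{equation}\label{metric}
\begin{gathered}
\cG=\ell+\sigma+e^{2\chi}\langle\dd B,\dd B\rangle,\qquad e^{2\chi}=\frac{h}{\Phi a^4},\\
\ell=-4d(d-1)\,\dd u\,\dd v,\qquad \sigma=\tr\big[(\gamma^{-1}\dd\gamma)^2\big].
\end{gathered}
\end{equation}

A \emph{symmetry} is a diffeomorphism $\tilde q=T(q)$ between connected open subsets of configuration space, together with a rescaling $\tilde N=\rho(q)N$, $\rho>0$, that multiplies $L$ by a constant $C>0$. This is the most general form of a derivative-free redefinition of $(N,q)$ compatible with reparametrizations of $t$. A symmetry is \emph{global} if it maps the whole configuration space onto itself. A \emph{Noether symmetry} is a vector field generating symmetries with $C=1$. The same definitions apply to the sector $B=0$, and to the isotropic sector $B=0$, $\gamma=1$.

A symmetry preserves the terms of each degree in the velocities separately. Multiplying the terms of degrees $0$ and $2$ gives
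\begin{equation}\label{J}
T^*J=C^2J,\qquad J:=\Omega\,\cG,\qquad \Omega:=a^{2d}\Phi U .
\end{equation}
So $T$ is a homothety of the Jacobi metric $J$, and Noether symmetries are Killing vectors of $J$. Suppose that the terms with $j\ge2$ are absent, as they are when $B=0$. Then every homothety is a symmetry, with $\rho=C\,a^dU(\Phi)/(\tilde a^dU(\tilde\Phi))$.

In that case nothing is gained by asking only that $T$ and $T^{-1}$ map solution curves to solution curves. These curves are the geodesics of the indefinite metric $J$ with $J(\dot q,\dot q)<0$. Such a $T$ preserves this cone, so $T^*J=e^{2\omega}J$. The two metrics share these geodesics, so $J(\dot q,\dot q)\nabla\omega$ is parallel to $\dot q$ for an open set of $\dot q$. Hence $\omega$ is constant. This argument goes back to Weyl \cite{Weyl}.

Every model has the dilation symmetry $(g_{ij},B_{ij})\to e^{2\epsilon}(g_{ij},B_{ij})$. Its generator $\xi$ obeys $\mathcal L_\xi J=2dJ$, and $\xi=\partial_u+\partial_v$ when $B=0$. Following the pattern of (\ref{GV}), a \emph{scale-factor duality} is an involutive symmetry that does not commute with dilations.

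For any symmetry $T$, the fields $T_*\xi$ and $\xi$ are homothetic with the same factor. Therefore
\begin{equation}\label{key}
T_*\xi-\xi\ \text{ is a Killing vector of } J,
\end{equation}
and it is nonzero precisely when $T$ fails to commute with dilations.

\subsection{Isotropic universes}\label{iso}

Put $w=v-u$ and $V(w)=\Phi^{-(d+1)/(d-1)}U$, which is the Einstein-frame potential. Then
\begin{equation}
J\propto\Omega\,\dd u\,\dd v,\qquad \Omega=e^{d(u+v)}V(w).
\end{equation}
A symmetry preserves or exchanges the two null foliations, so $\tilde u$ and $\tilde v$ each depend on only one of $u,v$. If it commutes with dilations, it multiplies the Einstein-frame scale factor $e^{(u+v)/2}$ by a constant. It then cannot relate large scales to small ones.

\paragraph{Noether symmetries.}
Locally, a Killing vector has the form $X=X^u(u)\partial_u+X^v(v)\partial_v$, with
\begin{equation}\label{K2d}
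\partial_u(\Omega X^u)+\partial_v(\Omega X^v)=0 .
\end{equation}
The curvature of $J$ is proportional to $e^{-d(u+v)}(\ln|V|)''/V$. It vanishes identically exactly for power laws, for which
\begin{equation}\label{k}
V=V_0e^{kw},\qquad k=\frac{d+1-2n}{2(n-1)} .
\end{equation}
The values $k=-d,\,0,\,d$ correspond to $n=1/2,\ D/2,\ (3D-2)/(2D)$. For a power law
\begin{equation}\label{flat}
J\propto\dd x\,\dd y,\qquad x=e^{(d-k)u},\quad y=e^{(d+k)v},
\end{equation}
except that $x=u$ if $k=d$ and $y=v$ if $k=-d$.

If $f$ is not a power law, the curvature has nonzero differential on a dense open set. Killing vectors annihilate the curvature, so any two are pointwise proportional there. The Killing equation then makes the factor constant. Thus there is at most one Killing vector $X$, up to scale.

Since $[\xi,X]$ is also Killing, $[\xi,X]=\lambda X$ for a real $\lambda$. Hence $X=A_1e^{\lambda u}\partial_u+A_2e^{\lambda v}\partial_v$, and (\ref{K2d}) becomes
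\begin{equation}\label{ode}
(A_1-A_2e^{\lambda w})V'=(\lambda+d)(A_1+A_2e^{\lambda w})V .
\end{equation}
If $A_1A_2=0$, $\lambda=0$ or $\lambda=-d$, then $V'/V$ is constant and $f$ is a power law. Otherwise, with $\beta=A_1/A_2\neq0$,
\begin{equation}\label{fam}
V=V_0\left|e^{\lambda w/2}-\beta e^{-\lambda w/2}\right|^{p},\qquad p=-2-\frac{2d}{\lambda},\qquad\lambda\ne0,-d .
\end{equation}
By analyticity this holds on all of $I$. The corresponding $f$ is given parametrically by $R=U'$, $f=\Phi U'-U$. For $D=4$ these potentials and their conserved charges are known; see Chiba and Houri \cite{CH}.

In the family (\ref{fam}) we use $x=e^{-\lambda u}$ and $y=e^{-\lambda v}$. Then
\begin{equation}\label{curved}
J\propto|x-\beta y|^p\,\dd x\,\dd y,\qquad X\propto\beta\partial_x+\partial_y,\qquad \xi=-\lambda(x\partial_x+y\partial_y).
\end{equation}

\paragraph{Local dualities.}
By (\ref{key}), a symmetry not commuting with dilations can exist only for (\ref{k}) or (\ref{fam}). Both families do have a duality near a suitable point $(x_0,y_0)$.

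For (\ref{flat}), take $(x,y)\to(2x_0-x,\,2y_0-y)$. Its fixed point is isolated and $\xi$ has no zeros, so it does not commute with dilations.

For (\ref{curved}), choose the point so that $c_0=x_0+\beta y_0\ne0$, and take $\tilde x=c_0-\beta y$, $\beta\tilde y=c_0-x$. This involution preserves $x-\beta y$ and $\dd x\,\dd y$. It does not preserve $\xi$, because $c_0\neq0$.

\paragraph{Global dualities.}
In both families, each of $\tilde x,\tilde y$ is an affine function of one of $x,y$. For (\ref{flat}) this follows from flatness. For (\ref{curved}) it follows because $T_*X$ is a constant multiple of $X$.

On the full configuration space, $u$ and $v$ each take all real values. So $x$ and $y$ each range over $(0,\infty)$, except for $x=u$ or $y=v$, which range over $\mathbb R$. An affine map of $(0,\infty)$ onto itself is multiplication by a positive constant. There are three cases.

In the family (\ref{fam}), a global symmetry is linear in $(x,y)$, so it commutes with $\xi$.

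For $k=\pm d$, the ranges of $x$ and $y$ differ, so the two cannot be exchanged. A global involution fixes the coordinate that ranges over $(0,\infty)$. Since $C=1$ for an involution, it translates the other one. It is therefore the identity.

For $k\ne\pm d$, we have $\xi=(d-k)x\partial_x+(d+k)y\partial_y$, which commutes with rescalings of $x$ and $y$. The only other global involutions are $(x,y)\to(c_0y,\,x/c_0)$ with $c_0>0$. They fail to commute with $\xi$ exactly when $k\ne0$. In that case $\tilde w$ takes all real values along an orbit of $\xi$, so the map is global exactly when $I=(0,\infty)$.

Since $\ln(y/x)=2k\ln\hat a$ with $\hat a$ as below, the last map reads
\begin{equation}\label{dual}
\hat a:=a\,\Phi^{\frac{2n-1}{d+1-2n}}\ \longrightarrow\ \frac{\rm const}{\hat a},\qquad
a^{2d}|R|^{2n-1}\ \text{ and }\ Na^d|R|^n\ \text{ fixed}.
\end{equation}

\paragraph{Inversion of $a$ itself.}
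Suppose that $\tilde u=-u+\mathrm{const}$. Such a map does not commute with dilations, so it is affine in $(x,y)$. If $x$ were an exponential of $u$, we would have $\tilde x\propto1/x$, which is not affine. Hence $k=d$.

For $k=d$ the symmetry exists, with $\tilde y=\mathrm{const}-C^2y$. It is only local, since $\tilde y$ must be positive. Finally, fixing $R$ would give $\tilde v=v-2u+\mathrm{const}$, which depends on both null coordinates and is impossible. We have proved:

\begin{theorem}\label{t1}
Consider flat FLRW cosmology for an analytic $f$ satisfying (\ref{hyp}).
\begin{enumerate}
\item[(a)] A local scale-factor duality exists if and only if a nonzero Noether symmetry exists. This happens if and only if $f$ is a power law or belongs to the family (\ref{fam}).
\item[(b)] A global scale-factor duality exists if and only if $f=f_0|R|^n$ on a full half-line of $R$, with
\begin{equation}\label{list}
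n\notin\left\{\frac12,\ \frac D2,\ \frac{3D-2}{2D}\right\}.
\end{equation}
It is then given by (\ref{dual}).
\item[(c)] A symmetry with $a\to\mathrm{const}/a$ exists if and only if $f=f_0|R|^{(3D-2)/(2D)}$, and it is only local. No $f$ admits one that fixes $R$.
\end{enumerate}
\end{theorem}

Up to a conformal change of frame, (\ref{dual}) is Lidsey's transformation \cite{Lidsey}. The new content of (b) is that no other global duality exists, for any $f$.

For example, take $R^{3/2}$ gravity in $D=4$ and set $A=a\Phi$. Then $L=-6a\dot a\dot A/N-U_0NA^3$, which is invariant under
\[
(a,A,N)\to(A^2,\ a^{1/2},\ NA^3a^{-3/2}).
\]
The lapse changes, which is why this symmetry is not seen in \cite{GP}. By contrast, the model $R^{1/2}$ singled out in \cite{CGV} is one of the three exceptions in (\ref{list}).

The model $R+\alpha R^2$ has no duality even locally. It is not a power law, and its $V'/V$ tends to $-(d+1)/2$ and $(d-3)/2$ as $w\to\mp\infty$. For (\ref{fam}), the two limits of $V'/V$ are opposite.

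\subsection{Anisotropic universes}\label{aniso}

Now let $\gamma$ vary, with $B=0$, so that the Jacobi metric is $J_0=\Omega\,(\ell+\sigma)$.

The metric $\sigma$ is the invariant metric of the symmetric space $SL(d,\mathbb R)/SO(d)$. It is Einstein with negative scalar curvature, and its isometry algebra is $\mathfrak{sl}(d)$ \cite{Helgason}. The space is analytic and simply connected, so Killing vectors on connected open subsets extend to all of it \cite{Nomizu}. They are therefore the fields $Y_m$ defined by $\delta\gamma=m\gamma+\gamma m^T$ with $\tr m=0$. Note that
\begin{equation}\label{Ym}
\sigma(Y_m,\cdot)=2\tr(m\,\dd\gamma\,\gamma^{-1}).
\end{equation}

The square of the Weyl tensor of $\ell+\sigma$ is built from curvature invariants of $\sigma$ alone. It is thus a constant, and the same constant as for the Riemannian product of a Euclidean plane with $\sigma$. This constant is positive, because the Weyl component along the plane is a nonzero multiple of the scalar curvature.

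Under a rescaling of the metric by $e^{2\omega}$, this invariant is multiplied by $e^{-4\omega}$. So every local conformal map of $\ell+\sigma$ is an isometry. An isometry preserves the kernel of the Ricci tensor, which is the $(u,v)$ plane, and its orthogonal complement. Consequently, a homothety of $J_0$ is locally the product of an isometry of $\sigma$ with a Poincar\'e transformation of $\ell$ that multiplies $\Omega$ by a constant.

Consider a Poincar\'e generator $\theta=(\epsilon u+c_1)\partial_u+(-\epsilon v+c_2)\partial_v$. The condition $\theta(\Omega)=0$ reads
\begin{equation}
d\,(c_1+c_2-\epsilon w)+\big[c_2-c_1-\epsilon(u+v)\big]V'/V=0 .
\end{equation}
The dependence on $u+v$ gives $\epsilon V'=0$, and then the dependence on $w$ gives $\epsilon=0$. If $\theta\ne0$, it follows that $c_1\ne c_2$ and that $V'/V$ is constant. The Killing vectors of $J_0$ are therefore
\begin{equation}\label{K0}
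Y=\tau\,\theta+Y_m,\qquad \tau\in\mathbb R,\quad m\in\mathfrak{sl}(d).
\end{equation}
Here $\theta$ is a fixed nonzero translation with $\theta(\Omega)=0$ if $f$ is a power law, and $\theta=0$ otherwise.

Suppose that a symmetry does not commute with dilations. The Killing vector (\ref{key}) is then nonzero and tangent to the plane, so $f$ is a power law. The linear part of the Poincar\'e transformation must fix the covector $\dd\ln|\Omega|=(d-k)\dd u+(d+k)\dd v$.

If $k=\pm d$, this covector is null and the linear part is the identity. Otherwise the linear part is the identity or that of the exchange $x\leftrightarrow y$. The latter fixes $\xi$ exactly when $k=0$. This proves:

\begin{theorem}\label{t2}
The Bianchi I Lagrangian of $f(R)$ gravity has a scale-factor duality, even a local one, if and only if $f$ is a power law obeying (\ref{list}). The algebra of Noether symmetries is $\mathfrak{sl}(d)\oplus\mathbb R$ for power laws, and $\mathfrak{sl}(d)$ for every other $f$.
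\end{theorem}

Composing (\ref{dual}) with the isometry $\gamma\to\gamma^{-1}$ inverts the whole matrix $\hat a^2\gamma$, as $O=\eta$ does in string theory. However, neither algebra contains $\mathfrak{so}(d,d)$. The full group requires the two-form.

\section{$O(d,d)$ duality in modified gravity}\label{s5}

We shall use an algebraic fact.
\begin{quote}
$(\ast)$ Let $E$ be a linear map of antisymmetric matrices. If $\langle b,Eb\rangle=0$ for all $b$ and all $\gamma$ in an open set, then $E=0$.
\end{quote}
Indeed, $\tr(S\,b\,S\,Eb)$ is a homogeneous polynomial in $S=\gamma^{-1}$, so it vanishes for every symmetric $S$. The choice $S=e_1e_1^T+e_2e_2^T$ gives $(e_1^Tb\,e_2)(e_1^T(Eb)\,e_2)=0$ for all vectors $e_1,e_2$. For $b\ne0$ the first factor is a nonzero polynomial in $(e_1,e_2)$, so $Eb=0$.

\subsection{Killing vectors}\label{kill}

Work on a product of connected neighbourhoods in $(u,v)$, $\gamma$ and $B$. Write a Killing vector of $J=J_0+\Omega e^{2\chi}\langle\dd B,\dd B\rangle$ as $Y+Z$. Here $Y$ is tangent to the $(u,v,\gamma)$ directions, and the antisymmetric matrix $Z$ is the variation of $B$.

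Let $\partial_b$ be the derivative with respect to $B$ along a constant antisymmetric matrix $b$. Let $\dd'$ be the differential at fixed $B$. The Killing equation has three blocks:
\begin{gather}
\mathcal L_YJ_0=0\quad\text{at fixed }B,\label{Ka}\\
(\ell+\sigma)(\partial_bY,\cdot)+e^{2\chi}\langle b,\dd'Z\rangle=0,\label{Kb}\\
Y\big(\Omega e^{2\chi}\langle b,b\rangle\big)+2\Omega e^{2\chi}\langle b,\partial_bZ\rangle=0.\label{Kc}
\end{gather}
By (\ref{Ka}) and (\ref{K0}), $Y=\tau(B)\theta+Y_{m(B)}$. Since $Y(\Omega)=0$ and $Y_m\langle b,b\rangle=-2\langle b,mb+bm^T\rangle$, Eq.~(\ref{Kc}) becomes
\begin{equation}\label{Kd}
\big\langle b,\ \partial_bZ+\tau\,\theta(\chi)\,b-mb-bm^T\big\rangle=0 .
\end{equation}

Define an antisymmetric matrix $\kappa(B)$ by $\partial_b\tau=\tr(\kappa b)$, and put $\theta^\flat=\ell(\theta,\cdot)$. Using (\ref{Ym}), Eq.~(\ref{Kb}) is equivalent to
\begin{equation}\label{dZ}
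\dd'Z=e^{-2\chi}\big(\gamma\kappa\gamma\,\theta^\flat+\Theta\big),\qquad
\tr(b\gamma^{-1}\Theta\gamma^{-1})=2\tr(\partial_bm\,\dd\gamma\,\gamma^{-1}).
\end{equation}
The second equation defines $\Theta$, a one-form in the $\gamma$ directions with values in antisymmetric matrices. It does not depend on $u$ or $v$. Equality of the mixed derivatives of $Z$ in $(u,v)$ and $\gamma$ requires
\begin{equation}\label{mixed}
\theta^\flat\otimes\dd'(\gamma\kappa\gamma)+2\,\dd\chi\otimes\Theta=0 .
\end{equation}
The form $\dd\chi$ never vanishes, because (\ref{metric}) gives
\begin{equation}\label{sum}
\partial_u\chi+\partial_v\chi=-2 .
\end{equation}

\paragraph{Case A: $\theta=0$ or $\kappa\equiv0$.}
Eq.~(\ref{mixed}) gives $\Theta=0$. By (\ref{dZ}), $Y$ is independent of $B$ and $Z$ depends only on $B$. Eq.~(\ref{Kd}) and $(\ast)$ then give
\begin{equation}
\partial_bZ=mb+bm^T-\tau\,\theta(\chi)\,b .
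\end{equation}
Thus $\tau\theta(\chi)$ is constant and $Z$ is affine in $B$. These Killing vectors form the Lie algebra
\begin{equation}\label{alg}
\mathfrak k=\big(\mathfrak{sl}(d)\oplus\mathfrak a\big)\ltimes\mathfrak n .
\end{equation}
Here $\mathfrak n$ consists of the constant shifts of $B$, and $\mathfrak a$ is a rescaling algebra of dimension $0$ or $1$.

\paragraph{Case B: $\theta\ne0$ and $\kappa\not\equiv0$.}
Now $f$ is a power law. Wherever $\kappa\ne0$ we have $\dd'(\gamma\kappa\gamma)\ne0$. To see this, move to $\gamma=1$ by an $SL(d)$ transformation. A traceless diagonal variation $\mathrm{diag}(\delta_i)$ of $\gamma$ changes $(\gamma\kappa\gamma)_{ij}$ by $(\delta_i+\delta_j)\kappa_{ij}$. For $d\ge3$, the sum $\delta_i+\delta_j$ can be chosen nonzero.

Separating variables in (\ref{mixed}), we find that $\dd\chi$ is a nonzero constant multiple of $\theta^\flat$. Normalize $\theta$ so that $\theta^\flat=\dd\chi$. Then $\chi$ is an affine function of $(u,v)$, and
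\[
\nu:=\theta(\chi)=\ell^{-1}(\dd\chi,\dd\chi)
\]
is constant. Moreover $\Theta=-\frac12\dd'(\gamma\kappa\gamma)$, so that $\tr(b\gamma^{-1}\Theta\gamma^{-1})=-\tr(b\kappa\,\dd\gamma\,\gamma^{-1})$. Eq.~(\ref{dZ}) now gives
\begin{equation}\label{Zm}
Z=-\tfrac12e^{-2\chi}\gamma\kappa\gamma+z(B),\qquad
\partial_bm=-\tfrac12\,b\kappa+\frac{\tr(b\kappa)}{2d}\,\mathbf 1 ,
\end{equation}
where the last term is fixed by $\tr m=0$.

Insert this in (\ref{Kd}). The only term that depends on $(u,v)$ is $\frac12e^{-2\chi}\partial_b^2\tau$. Since $\chi$ is not constant, this term vanishes for every $b$, and $\kappa$ is constant. By $(\ast)$, the remaining terms give
\begin{equation}
\partial_bz=mb+bm^T-\nu\tau\,b .
\end{equation}
Differentiating along a second antisymmetric matrix $c$ and using (\ref{Zm}), we obtain
\begin{equation}
\partial_c\partial_bz=-\tfrac12(c\kappa b+b\kappa c)+\Big(\frac1d-\nu\Big)\tr(\kappa c)\,b .
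\end{equation}
The right side must be symmetric in $b$ and $c$. As $d\ge3$, we can choose $b\ne0$ with $\tr(\kappa b)=0$, and $c$ with $\tr(\kappa c)\ne0$. Hence $\nu=1/d$.

This condition determines the theory. Since $\ell^{-1}(\dd\chi,\dd\chi)=-\partial_u\chi\,\partial_v\chi/[d(d-1)]$, it says that $\partial_u\chi\,\partial_v\chi=1-d$. Together with (\ref{sum}), this gives
\begin{equation}
\partial_u\chi=s-1,\qquad\partial_v\chi=-s-1,\qquad s=\pm\sqrt d .
\end{equation}
The condition $\theta(\Omega)=0$ becomes $(s-1)(d+k)=(s+1)(d-k)$, so $k=s$. By (\ref{k}), $n=(s+1)/2$. Also, (\ref{metric}) gives
\[
\partial_v\chi=\frac{d-1}4\left(\frac{\Phi h'}{h}-1\right).
\]
Hence Case B can occur only if
\begin{equation}\label{exc}
U=U_0\,\Phi^{\frac{s+1}{s-1}},\qquad h=h_0\,\Phi^{\frac{s-5}{s-1}},\qquad s=\pm\sqrt d .
\end{equation}
By analyticity, these expressions hold on all of $I$.

\subsection{Finite transformations}\label{finite}

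We now exclude mixing by finite transformations, including discrete ones that Noether symmetries do not generate.

Suppose first that (\ref{exc}) fails. On every connected open set, the Killing algebra of $J$ is then (\ref{alg}). Its radical is $\mathfrak a\ltimes\mathfrak n$. Since $[\mathfrak{sl}(d),\mathfrak n]=\mathfrak n$ for $d\ge3$, we have
\[
\mathfrak n=[\mathfrak k,\operatorname{rad}\mathfrak k].
\]
So every automorphism of $\mathfrak k$ preserves $\mathfrak n$. A symmetry $T$ is a homothety of $J$ and induces such an automorphism. It therefore preserves the directions spanned by $\mathfrak n$, and also their $J$-orthogonal complement $\ker\dd B$. In other words, $\tilde B$ is locally a function of $B$ alone.

Suppose next that $h_j\not\equiv0$ for some $j\ge2$. The term of degree $2j$ in the velocities in (\ref{L}) is a multiple of $h_j\langle\dot B,\dot B\rangle^j$. On the dense set where $h_j\neq0$, it vanishes exactly for $\dot B=0$. A symmetry preserves this term, so it preserves $\ker\dd B$ on that set, and everywhere by continuity. For a Noether symmetry this means $\dd'Z=0$, which by (\ref{dZ}) puts it in Case A.

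In both situations no symmetry mixes the metric with the two-form, and all Noether symmetries lie in (\ref{alg}). A semisimple subalgebra of (\ref{alg}) embeds in $\mathfrak{sl}(d)$, so its dimension is at most $d^2-1$. This is smaller than $\dim\mathfrak{so}(d,d)=d(2d-1)$.

\subsection{The invariant theories}

It remains to consider (\ref{exc}) with all $h_j=0$. Rescale $B$ so that $h_0=1$. Without assuming any spacetime symmetry, define
\begin{equation}\label{map}
G_{\mu\nu}=e^{2\omega}g_{\mu\nu},\qquad \omega=\frac{\ln\Phi}{s-1},\qquad e^{2\phi}=\Phi^{s}.
\end{equation}
Since $d=s^2$, we have $e^{(d-1)\omega-2\phi}=\Phi$. The conformal transformation law of the curvature gives
\begin{equation}
\sqrt{-G}\,e^{-2\phi}\big(R_G+4(\nabla\phi)_G^2\big)
=\sqrt{-g}\,\Phi\big[R-2d\,\Box\omega-d(d-1)(\nabla\omega)^2+4(\nabla\phi)^2\big].
\end{equation}
After an integration by parts, the coefficient of $\sqrt{-g}\,\Phi(\nabla\ln\Phi)^2$ is
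\begin{equation}
\frac{2d}{s-1}-\frac{d(d-1)}{(s-1)^2}+s^2=\frac{d\,[\,2-(s+1)+(s-1)\,]}{s-1}=0 .
\end{equation}
The cosmological term of (\ref{string}) acquires the factor $\Phi e^{2\omega}=\Phi^{(s+1)/(s-1)}$. The $H^2$ term acquires the factor $\Phi e^{-4\omega}=\Phi^{(s-5)/(s-1)}$. These are the functions (\ref{exc}), so (\ref{P}) is the string action (\ref{string}) with $\Lambda=U_0$.

For homogeneous fields one has
\[
N_s=e^{\omega}N,\qquad e^{-2\bar\phi}=\Omega/U_0,\qquad \det G_{ij}=e^{-d\chi},\qquad \ell=-4\,\dd\bar\phi^{\,2}+d\,\dd\chi^2 .
\]
These relations turn (\ref{L}) into (\ref{MV}), with no total derivative left over. To apply an element of $O(d,d)$, compute the spatial matrices $(\tilde G,\tilde B)$ from $OMO^T$ and set
\begin{equation}
\tilde\Phi=\Phi\left(\frac{\det\tilde G}{\det G}\right)^{\frac1{2s}},\qquad
\tilde g_{ij}=\tilde\Phi^{-\frac2{s-1}}\tilde G_{ij},\qquad
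\tilde N=N\left(\frac{\Phi}{\tilde\Phi}\right)^{\frac1{s-1}} .
\end{equation}
This action is global when $I=(0,\infty)$. It mixes the metric with $B$, and $\mathfrak{so}(d,d)$ acts faithfully. Together with Sections \ref{kill} and \ref{finite}, this proves the main result.

\begin{theorem}\label{t3}
Let $d\ge3$, and let $F(R,\cH)$ be analytic and satisfy (\ref{hyp}). The following are equivalent.
\begin{enumerate}
\item[(i)] The Lagrangian (\ref{L}) has a symmetry, possibly local or discrete, under which the new $B$ varies with $\Phi$ or $g_{ij}$.
\item[(ii)] Its algebra of Noether symmetries contains a subalgebra isomorphic to $\mathfrak{so}(d,d)$.
\item[(iii)] For $s=\sqrt d$ or $s=-\sqrt d$, and constants $U_0\ne0$, $h_0>0$, the function $F$ is the stationary value with respect to $\Phi$ of
\begin{equation}\label{final}
\Phi R-U_0\,\Phi^{\frac{s+1}{s-1}}-h_0\,\Phi^{\frac{s-5}{s-1}}\,\frac{H^2}{12}.
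\end{equation}
\end{enumerate}
When these hold, $f\propto|R|^{(1+s)/2}$, and (\ref{map}) identifies the full $D$-dimensional theory (\ref{P}) with (\ref{string}). The theory then has $O(d,d)$ invariance on homogeneous backgrounds, and Buscher duality on all backgrounds with a spacelike isometry.
\end{theorem}

The stationarity condition is a cubic equation for $\zeta=\Phi^{2/(s-1)}$:
\[
(s-1)R=(s+1)U_0\,\zeta+(s-5)h_0\,\cH\,\zeta^{-2}.
\]
In four dimensions, the two invariant theories reduce at $H=0$ to $|R|^{(1\pm\sqrt3)/2}$.

Two simple ways of coupling the two-form can now be settled. For $F=f(R-\cH)$ we have $h=\Phi$, whereas the exponent $(s-5)/(s-1)$ is never $1$.

For $F=f(R)-f_1(R)\cH$ with $f_1>0$, the Legendre transformation gives $h_2=f_1'^{\,2}/(2f'')$. This must vanish, so $f_1$ is constant, and so is $h$. That forces $s=5$, hence $d=25$ and $n=3$. Conversely, for $s=5$ the function (\ref{final}) gives $F=f_0R^3-h_0\cH$.

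\begin{corollary}
Under the assumptions of Theorem \ref{t3}, no theory $f(R-H^2/12)$ has $O(d,d)$ duality. A theory $f(R)-f_1(R)H^2/12$ has it if and only if $D=26$, $f\propto R^3$ and $f_1$ is constant. In that case the string metric is $G_{\mu\nu}\propto|R|\,g_{\mu\nu}$, and $e^{\phi}\propto|R|^{5}$.
\end{corollary}

The number $26$ arises here from the classical condition $\sqrt{D-1}=5$. The equivalent action (\ref{string}) has $\Lambda\ne0$, so it is not that of the critical bosonic string. We claim no relation with the conformal anomaly.

\section{Conclusion}

Duality selects $f(R)$ theories in three steps. A local duality of isotropic universes allows the power laws and the family (\ref{fam}). Requiring it to be global, or to survive anisotropy, leaves the power laws with three exponents removed. Requiring any symmetry that mixes the metric with the two-form leaves only the two theories (\ref{final}). These are the string effective action written in two conformal frames.

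This also settles the relation with Noether symmetries raised in \cite{Gionti}. In the isotropic model, a Noether symmetry exists exactly when a local duality does, which supplies a converse to the construction of \cite{PC}. With the two-form, a single mixing symmetry forces the whole algebra $\mathfrak{so}(d,d)$ of Noether symmetries.

The classification is classical. It concerns point transformations of $(\Phi,g_{ij},B_{ij})$ with a rescaled lapse, in spatially flat models without matter. Transformations involving derivatives of these variables, and Lagrangians containing other curvature invariants, are not covered.

\end{document}
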